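\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Proof}{\noindent\textbf{Proof:} }
\newcommand{\Step}[1]{\medskip\textbf{Step #1:}}
\newcommand{\EndProof}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bfseries On the monodromy of Hilbert schemes of K3 surfaces:\\
a proof using one isomorphism}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
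\end{center}

{\scriptsize\tableofcontents}

\section{Introduction}

Fix $n\geq 2$ and a complex projective K3 surface $S$. The Hilbert scheme $S^{[n]}$ parametrizes the stable sheaves with Mukai vector $v=(1,0,1-n)$. To every isometry of the Mukai lattice $H^*(S,\ZZ)$ fixing $v$, Markman attached a self-correspondence of $S^{[n]}$, given by a formula in the Chern character of the universal sheaf. The main theorem of \cite{M-II} says that these correspondences are ring automorphisms, that they respect the universal class, and that they are monodromy operators up to a sign in each degree. We restate it as Theorem \ref{thm-main} and give a short proof.

Let $\Gamma_v$ be the stabilizer of $v$. Deformations of the surface account for the subgroup $O^+(H^2(S,\ZZ))$ of $\Gamma_v$. Our observation is that one further element generates all of $\Gamma_v$ together with this subgroup, and that this element can be taken to come from an \emph{isomorphism between two Hilbert schemes}. For an isomorphism there is no monodromy to construct, and compatibility with the universal class is an instance of Grothendieck--Riemann--Roch.

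The isomorphism is easy to describe. Suppose that $\Pic(S)=\ZZ H$ with $H^2=8n-4$. The stable bundles with Mukai vector $(2,H,2n-1)$ form a second K3 surface $S'$. Such a bundle has Euler characteristic $2n+1$, while vanishing on a subscheme $Z$ of length $n$ is a set of $2n$ linear conditions on a section. The bundles with two independent sections vanishing on $Z$ turn out to be the points of a subscheme $Z'\subset S'$ of length $n$. This holds for \emph{every} $Z$, and $Z\mapsto Z'$ is an isomorphism $S^{[n]}\to S'^{[n]}$. Three Eichler transvections then suffice to prove the generation statement.

In \cite{M-II} the group $\Gamma_v$ is reached through two sequences of reflections, which act through reducible Lagrangian correspondences. Their analysis requires stratified Mukai transformations, rational singularities of varieties of circular complexes, and long computations in K-theory. The published paper \cite{M-mon} works with Fourier--Mukai transforms on elliptic K3 surfaces, and with deformations of other moduli spaces of sheaves and of their polarizations. That scheme is followed, for the second cohomology, in \cite{OPR}. The proof below needs no birational maps, elliptic fibrations or changes of polarization. The only moduli spaces in it are Hilbert schemes and the surface $S'$, and the only deformations are those induced by deformations of a K3 surface. We do not reprove the further results of \cite{M-mon}, on other Mukai vectors and on the index in the full monodromy group.

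Several ingredients are due to others. The isomorphism is a special case of a theorem of Yoshioka (\cite[Theorem 2.3]{Y1}, \cite[Theorem 7.6]{Y2}). The case $n=2$ appears in \cite[Example 7.2]{Y2}; see also \cite{MMY}. We prove our case in full, using Yoshioka's extension argument in Lemma \ref{lemma-finite}. It is easier than the general theorem because the transformed sheaves have rank one. Lemma \ref{lemma-formula}, which we also prove, is Markman's, as is the method of composing deformations with derived equivalences. An isomorphism between rank one moduli spaces on dual abelian surfaces is among the tools of \cite{M-Kum}. Section \ref{sec-generators} is a variant of Eichler's transitivity argument (see \cite[Section 3]{GHS}), which was applied to monodromy groups in \cite{On}. What we add is that this single isomorphism suffices.

Apart from standard facts on sheaves, lattices and Hilbert schemes, we quote three results: Markman's earlier formula for the class of the diagonal, Mukai's theorem on two-dimensional moduli spaces, and the description of the monodromy group of a K3 surface. Each is stated where it is used.

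Section \ref{sec-statement} contains the statement and disposes of the Chern class formula. The isomorphism is constructed in Section \ref{sec-isomorphism}, and the generation statement is proved in Section \ref{sec-generators}. Section \ref{sec-monodromy} combines the two.

\section{Statement of the Main Theorem}
\label{sec-statement}

The Mukai pairing on $H^*(S,\ZZ)$ is
\[
((r,c,s),(r',c',s'))\;=\;c\cdot c'-rs'-r's .
\]
The Mukai vector $v(F)=\ch(F)\sqrt{\td_S}$ satisfies $(v(F),v(F'))=-\chi(F,F')$. On any K3 surface we write
\[
v=(1,0,1-n),\qquad \omega=(0,0,1).
\]
The pairing has signature $(4,20)$. The character $\cov:\Gamma_v\to\ZZ/2\ZZ$ takes the value $1$ on the isometries that reverse the orientation of positive definite four-spaces. A \emph{Hodge isometry} is one preserving $H^{2,0}(S)$.

Put $M=S^{[n]}$. Its odd Betti numbers vanish \cite{Go}. We write $D$, or $x\mapsto x^\vee$, for the involution of an even cohomology ring that multiplies $H^{2i}$ by $(-1)^i$. A \emph{universal sheaf} $\E$ on $M\times S$ is the ideal sheaf of the universal subscheme, tensored with a line bundle from $M$. Set
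\[
w(\E)\;=\;\ch(\E)\sqrt{\td_S}\;\in\;H^*(M,\QQ)\otimes H^*(S,\QQ).
\]
For a class $\alpha$ in this space, let $\alpha_i$ be its component in $H^{2i}(M)\otimes H^*(S)$. For $x\in H^*(S)$, let $(\alpha_i,x)\in H^{2i}(M)$ be the contraction by the Mukai pairing. Then $w(\E)_0=1\otimes v$, and Mukai's homomorphism is $\theta_v(x)=-(w(\E)_1,x)$. The \emph{normalized universal class} is
\[
u_S\;=\;\exp(\eta)\,w(\E),\qquad \eta=\theta_v(v)/(v,v).
\]
Here, as in \cite{M-II}, we need $(v,v)=2n-2$ to be non-zero. Since $(\exp(\lambda)w(\E))_1=w(\E)_1+\lambda\otimes v$, we have, for $\lambda\in H^2(M,\QQ)$ and $\alpha=\exp(\lambda)w(\E)$,
\begin{equation}
\label{eq-normalization}
\alpha=u_S\quad\Longleftrightarrow\quad(\alpha_1,v)=0 .
\end{equation}
In particular $u_S$ does not depend on $\E$.

Let $\pi_{ij}$ be the projections of $M\times S\times M$. For classes $\alpha,\beta$ on $M\times S$ put $K(\alpha,\beta)=-\pi_{13*}(\pi_{12}^*\alpha^\vee\cdot\pi_{23}^*\beta)$. Equivalently,
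\begin{equation}
\label{eq-K}
K(a\otimes x,\,b\otimes y)\;=\;(x,y)\;a^\vee\otimes b .
\end{equation}
For $\xi\in H^*(M\times M,\QQ)$, define $c_i(\xi)$ by the universal polynomial that expresses the $i$-th Chern class in terms of the Chern character. Markman's correspondence, for $g\in\Gamma_v$ and universal sheaves $\E_1,\E_2$, is the class\footnote{This is the cohomological form of the general definition in \cite{M-mon}. The paper \cite{M-II} writes it out only for two reflections $\tau$ and $\sigma$. In its formula for $\sigma[\E_v]$ the duality must be applied to the factor $S$ alone; applying it to both factors yields $\gamma_\sigma\circ D$.}
\[
\gamma_g(\E_1,\E_2)\;=\;c_{2n}\Big(K\big((1\otimes g)w(\E_1),\,w(\E_2)\big)\Big)\;\in\;H^{4n}(M\times M,\QQ).
\]
Correspondences act from the first factor to the second.

\begin{thm}[Markman]
\label{thm-main}
Let $g\in\Gamma_v$.
\begin{enumerate}
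\item The correspondence $\gamma_g(\E_1,\E_2)$ acts as a ring automorphism $\gamma_g$ of $H^*(M,\ZZ)_{\rm free}$, which is the same for all choices of universal sheaves. It preserves the Hodge structure whenever $g$ is a Hodge isometry.
\item $(\gamma_g\otimes g)(u_S)=u_S$.
\item The map $g\mapsto\gamma_g$ is a homomorphism, and $\gamma_g\circ D^{\cov(g)}$ belongs to the monodromy group of $M$.
\end{enumerate}
\end{thm}

We deduce the theorem in Section \ref{sec-monodromy} from Theorem \ref{thm-isomorphism} and Proposition \ref{prop-generators}. The formula for $\gamma_g$ enters through the following lemma.

\begin{lemma}
\label{lemma-formula}
Let $g\in\Gamma_v$, and let $f$ be a graded ring automorphism of $H^*(M,\QQ)$ which preserves $\int_M$ and satisfies $(f\otimes g)(u_S)=u_S$. Then $\gamma_g(\E_1,\E_2)$ acts as $f$, for all $\E_1$ and $\E_2$.
\end{lemma}

\Proof
Fix a universal sheaf $\E$ and put $w=w(\E)$ and $\xi=K(w,w)$. By Grothendieck--Riemann--Roch, $\xi$ is the Chern character of the class $-R\pi_{13*}R\mathcal{H}om(\pi_{12}^*\E,\pi_{23}^*\E)$, of rank $2n-2$. The diagonal formula \cite[Theorem 1, parts 1 and 2]{M-diag} states that
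\[
c_{2n}(\xi)=[\Delta],\qquad c_{2n-1}(\xi)=0 .
\]
For $t\in H^2(M\times M,\QQ)$ we have $c(\exp(t)\xi)=\sum_i c_i(\xi)(1+t)^{2n-2-i}$. Therefore $c_{2n}(\exp(t)\xi)=c_{2n}(\xi)-t\,c_{2n-1}(\xi)=[\Delta]$.

The hypothesis gives $(1\otimes g)w(\E_1)=(f^{-1}\otimes1)(\exp(\lambda_1)w)$ for some $\lambda_1\in H^2(M,\QQ)$. Write $w(\E_2)=\exp(\lambda_2)w$ and $t=1\otimes\lambda_2-\lambda_1\otimes1$. By (\ref{eq-K}),
\[
\gamma_g(\E_1,\E_2)\;=\;(f^{-1}\otimes1)\,c_{2n}(\exp(t)\xi)\;=\;(f^{-1}\otimes1)[\Delta].
\]
If $[\Delta]=\sum a_j\otimes b_j$, this class sends $x$ to $\sum\big(\int x\,f^{-1}(a_j)\big)b_j=\sum\big(\int f(x)a_j\big)b_j=f(x)$.
\EndProof

\section{An isomorphism of Hilbert schemes}
\label{sec-isomorphism}

In this section $S$ is a K3 surface with $\Pic(S)=\ZZ H$, where $H$ is ample and $H^2=8n-4$. A very general primitively polarized K3 surface of that degree will do. Set
\[
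e=(2,-H,2n-1),\qquad\mbox{so that}\qquad (e,e)=0,\quad (e,v)=-1 .
\]
We introduce the surface $S'$ and state the result in Section \ref{sec-dual}, and prove it in Section \ref{sec-proof}.

\subsection{The dual K3 surface}
\label{sec-dual}

A torsion free sheaf of rank $r$ with $c_1=dH$ is given the slope $\mu=d/r$. A $\mu$-stable sheaf $F$ is simple, so Serre duality yields
\begin{equation}
\label{eq-bound}
(v(F),v(F))\;=\;\dim\Ext^1(F,F)-2\;\geq\;-2 .
\end{equation}
A semistable sheaf $A$ with $v(A)=e$ has rank $2$ and slope $-1/2$, so it is $\mu$-stable. Its reflexive hull is $\mu$-stable, with Mukai vector $e+\ell\omega$ for some $\ell\geq0$. This vector has square $-4\ell$. Hence $\ell=0$ by (\ref{eq-bound}), and $A$ is locally free.

We use Mukai's theorem in the following form (\cite{Mu}, \cite{Br}; see \cite[Chapter 10]{H-FM}). Suppose that an algebraic Mukai vector of positive rank is isotropic, that it pairs to $\pm1$ with some algebraic Mukai vector, and that all semistable sheaves with this vector are stable. Then their moduli space $S'$ is a projective K3 surface, there is a universal sheaf $\A$ on $S\times S'$, and the Fourier--Mukai functor $\Phi:D^b(S)\to D^b(S')$ with kernel $\A$ is an equivalence. It induces an isometry $\Phi^H:H^*(S,\ZZ)\to H^*(S',\ZZ)$.

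Apply this to $e$, and let $A_y$ be the bundle corresponding to $y\in S'$. Composing with the derived dual, we obtain an anti-equivalence and its isometry:
\[
\Psi(F)=\Phi(F^\vee)[2],\qquad\psi(x)=\Phi^H(x^\vee).
\]
The derived fiber of $\Psi(F)$ at $y$ is $R\Hom(F,A_y)[2]$. The inverse of $\Phi$ has kernel $\A^\vee[2]$, so $\Psi(A_y)\cong\OO_y$. Thus
\begin{equation}
\label{eq-e}
\psi(e)=\omega .
\end{equation}

\begin{thm}
\label{thm-isomorphism}
The universal sheaf $\A$ can be chosen so that $\psi(v)=v$. There is then an isomorphism $\phi:S^{[n]}\to S'^{[n]}$ such that
\[
\big((\phi_*\circ D)\otimes\psi\big)(u_S)\;=\;u_{S'} .
\]
\end{thm}

\subsection{Proof of Theorem \ref{thm-isomorphism}}
\label{sec-proof}

The proof rests on the following bound.

\begin{lemma}
\label{lemma-finite}
For each $Z\in S^{[n]}$ there are at most $n$ points $y\in S'$ with $\Ext^1(I_Z,A_y)\neq0$.
\end{lemma}

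\Proof
Let $A_1,\dots,A_k$ correspond to $k\geq 1$ distinct such points. Non-zero classes $\zeta_i\in\Ext^1(I_Z,A_i)$ define an extension
\[
0\to A_1\oplus\dots\oplus A_k\to F\to I_Z\to0 .
\]
The sheaf $F$ is torsion free, of slope $-k/(2k+1)$. Its Mukai vector $v+ke$ has square $2n-2-2k$. By (\ref{eq-bound}), it is enough to show that $F$ is $\mu$-stable.

Suppose not. Then $F$ has a torsion free quotient $Q$ of rank $r$, with $0<r\leq2k$ and $\mu(Q)\leq\mu(F)$. Taking $r$ minimal makes $Q$ $\mu$-stable. Write $c_1(Q)=dH$. The slope inequality gives $2d+r\leq r/(2k+1)<1$. Hence $2d+r\leq0$, that is, $\mu(Q)\leq-1/2$.

It follows that $\Hom(I_Z,Q)=0$, so one of the maps $A_i\to Q$ is non-zero. Both sheaves are $\mu$-stable and $\mu(A_i)\geq\mu(Q)$. The map is therefore injective, with cokernel of finite length. As $A_i$ is locally free and $Q$ is torsion free, it is an isomorphism. Moreover $\Hom(A_j,A_i)=0$ for $j\neq i$. Thus $F\to Q\cong A_i$ extends the projection of $\bigoplus_j A_j$ onto $A_i$. This means that $\zeta_i=0$, a contradiction.
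\EndProof

\Step{I}
We show that $\Psi(I_Z)$ is a torsion free sheaf of rank one, for every $Z\in S^{[n]}$. Comparing slopes gives $\Hom(I_Z,A_y)=0$, and $\chi(I_Z,A_y)=-(v,e)=1$. So over the local ring $R=\OO_{S',y}$, the minimal free complex representing $\Psi(I_Z)$ is
\[
R^{a}\longrightarrow R^{a+1},\qquad a=\dim\Ext^1(I_Z,A_y),
\]
in degrees $-1$ and $0$. By Lemma \ref{lemma-finite}, $\Psi(I_Z)$ is a line bundle outside a finite set. The kernel of $R^a\to R^{a+1}$ is then a torsion module, hence zero. The cokernel has projective dimension at most one, hence positive depth, and so has no non-zero submodule of finite length. This proves the claim.

Consequently $\psi(v)$ has rank one, and its degree two component is $c_1(N)$ for a line bundle $N$ on $S'$. Tensor $\A$ with the pullback of $N^{-1}$. Now $\psi(v)$ has the form $(1,0,s)$. Its square is $2n-2$, so $\psi(v)=v$.

\Step{II}
We construct $\phi$. Let $\E$ and $\E'$ be universal sheaves for $M=S^{[n]}$ and $M'=S'^{[n]}$. With $p_{ij}$ the projections of $M\times S\times S'$, set
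\[
\F\;=\;Rp_{13*}\big(p_{12}^*\E^\vee\otimes p_{23}^*\A\big)[2].
\]
The derived restriction of $\F$ to $\{Z\}\times S'$ is the sheaf $\Psi(I_Z)$. Hence $\F$ is a sheaf, flat over $M$ \cite[Lemma 3.31]{H-FM}. By Step I it is a family of rank one torsion free sheaves with Mukai vector $v$, and $M'$ is the fine moduli space of these. We obtain a morphism $\phi:M\to M'$ such that $\F$ and $(\phi\times1)^*\E'$ differ by a line bundle from $M$.

The morphism $\phi$ is injective, because $\Psi$ is an anti-equivalence. An injective morphism between smooth connected complex projective varieties of the same dimension is an isomorphism.

\Step{III}
We compare the universal classes. Grothendieck--Riemann--Roch gives
\[
\ch(\F)\sqrt{\td_{S'}}\;=\;(1\otimes\Phi^H)\big(w(\E)^\vee\big)\;=\;(D\otimes\psi)\,w(\E).
\]
So the class $\alpha=((\phi_*\circ D)\otimes\psi)(u_S)$ equals $\exp(\lambda)w(\E')$ for some $\lambda\in H^2(M',\QQ)$. Since $\psi$ is an isometry with $\psi(v)=v$, we have $(\alpha_1,v)=-\phi_*((u_S)_1,v)=0$. Thus $\alpha=u_{S'}$, by (\ref{eq-normalization}).
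\EndProof

\section{Generators for the stabilizer}
\label{sec-generators}

This section involves only lattices. Let $\Lambda=H^2(S,\ZZ)$, and let $O^+(\Lambda)$ be the group of its isometries that preserve the orientation of positive definite three-spaces. We extend them by the identity on $H^0\oplus H^4$. The vectors $v$ and $\omega$ span $H^0\oplus H^4$, so
\begin{equation}
\label{eq-stabilizer}
O^+(\Lambda)\;=\;\{g\in\Gamma_v\;:\;g(\omega)=\omega,\ \cov(g)=0\}.
\end{equation}

\begin{prop}
\label{prop-generators}
Let $\rho\in\Gamma_v$ satisfy $\cov(\rho)=1$, and assume that the component of $\rho^{-1}(\omega)$ in $\Lambda$ is primitive. Then $O^+(\Lambda)$ and $\rho$ generate $\Gamma_v$.
\end{prop}

We recall two tools. First, $O(\Lambda)$ acts transitively on the primitive vectors of any given square (\cite{Wa}; see \cite[Chapter 14, Corollary 1.10]{H-K3}). So for each primitive $c\in\Lambda$ there is an orthogonal decomposition
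\begin{equation}
\label{eq-decomposition}
\Lambda=U_1\oplus U_2\oplus\Lambda',\qquad c\in U_1,
\end{equation}
where $U_1,U_2$ are unimodular hyperbolic planes, and an isotropic vector $b\in U_1$ with $(c,b)=1$.

Second, for Mukai vectors $z,a$ with $(z,z)=(z,a)=0$, the Eichler transvection
\[
t(z,a)(x)\;=\;x+(x,z)a-(x,a)z-\tfrac12(a,a)(x,z)z
\]
is an isometry fixing $\{z,a\}^\perp$. Direct substitution gives $t(z,a+a')=t(z,a)t(z,a')$ and $t(kz,a)=t(z,a)^k$ for $k\in\ZZ$. The real isometries $t(z,sa)$, $0\leq s\leq1$, join it to the identity, so it preserves the orientation.

\medskip
\noindent\textbf{Proof of Proposition \ref{prop-generators}:}
Let $G$ be the group generated by $O^+(\Lambda)$ and $\rho$. Put $\delta=(1,0,n-1)$. It is orthogonal to $v$ and $\Lambda$, and $(\delta,\delta)=2-2n$, $(\delta,\omega)=-1$. For isotropic $z\in\Lambda$ set $T_z=t(z,\delta)\in\Gamma_v$.

\Step{I}
We show that every $T_z$ lies in $G$. Let $e=\rho^{-1}(\omega)$, and apply (\ref{eq-decomposition}) to the component of $e$ in $\Lambda$. Put $\lambda=-(e,\delta)b$, so that $(e,\delta+\lambda)=0$. Choose a primitive isotropic $z\in U_2$. The transvection $t(z,\delta+\lambda)$ fixes $v$ and $e$. By (\ref{eq-stabilizer}) it lies in $\rho^{-1}O^+(\Lambda)\rho$, while $t(z,-\lambda)$ lies in $O^+(\Lambda)$. Their product $T_z$ is therefore in $G$.

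The isometry of $\Lambda$ equal to $-1$ on $U_1$ and to $1$ on $U_1^\perp$ fixes $z$ and reverses the orientation. Hence $O^+(\Lambda)$, like $O(\Lambda)$, is transitive on primitive isotropic vectors. The claim now follows from $hT_zh^{-1}=T_{h(z)}$, for $h\in O^+(\Lambda)$, and $T_{kz}=T_z^k$.

\Step{II}
We show that any Mukai vector $x$ with $(x,x)=0$ and $(x,v)=-1$ is carried to $\omega$ by a product of three of the $T_z$. The two conditions say that
\[
x=\omega+r\delta+c,\qquad r\in\ZZ,\quad c\in\Lambda,\quad(c,c)=2r+2(n-1)r^2 .
\]
Put $m=-(x,\delta)=1+2(n-1)r$. Then
\begin{eqnarray}
\label{eq-m}
m^2&=&1+2(n-1)(c,c),\\
\nonumber
T_z(x)&=&x+(c,z)\delta+\big(m+(n-1)(c,z)\big)z .
\end{eqnarray}
Each $T_z$ preserves the two conditions. We make three moves, writing $r,c,m$ each time for the data of the current vector.
\begin{enumerate}
\item Since $c$ is a multiple (possibly zero) of a primitive vector, there is a decomposition (\ref{eq-decomposition}) with $c\in U_1$. For a primitive isotropic $z\in U_2$, the map $T_z$ replaces $c$ by $c+mz$. A prime dividing this vector would divide both $c$ and $m$, contrary to (\ref{eq-m}). So $c$ is now primitive.
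\item Choose an isotropic $b\in\Lambda$ with $(c,b)=1$, and apply $T_{-rb}$. Now $r=0$.
\item At this point $x=\omega+c$, with $(c,c)=0$ and $m=1$. Hence $T_{-c}(x)=\omega$.
\end{enumerate}

\Step{III}
Let $g\in\Gamma_v$. To prove that $g\in G$ we may assume $\cov(g)=0$, after multiplying by $\rho$ if necessary. Steps I and II, applied to $x=g(\omega)$, give $T\in G$ with $\cov(T)=0$ and $Tg(\omega)=\omega$. Then $Tg\in O^+(\Lambda)$ by (\ref{eq-stabilizer}).
\EndProof

\section{Monodromy of Hilbert schemes}
\label{sec-monodromy}

We now prove Theorem \ref{thm-main}. A \emph{parallel transport operator} is an isomorphism of integral cohomology rings obtained by transport along a path, in a smooth proper family of irreducible holomorphic symplectic manifolds over an analytic base, after identifying the two end fibers with given manifolds. These operators include the maps induced by isomorphisms. They are closed under inversion, and under composition, as one sees by gluing bases at a point. Those from $M$ to itself form the monodromy group \cite[Definition 1.1]{M-survey}.

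For K3 surfaces we use two classical facts. Any two K3 surfaces are deformation equivalent, and the monodromy group of a K3 surface is $O^+(\Lambda)$ (\cite{Bo}; see \cite[Chapter 7, Theorem 1.1 and Proposition 5.5]{H-K3}).

Let $g:H^*(S_1,\ZZ)\to H^*(S_2,\ZZ)$ be an isometry of Mukai lattices with $g(v)=v$. We say that $g$ is \emph{realized with parity} $\epsilon\in\ZZ/2\ZZ$ if there is a parallel transport operator $f$, from $S_1^{[n]}$ to $S_2^{[n]}$, such that
\begin{equation}
\label{eq-realized}
\big((f\circ D^\epsilon)\otimes g\big)(u_{S_1})\;=\;u_{S_2}.
\end{equation}
The involution $D$ commutes with graded maps. So inverses and compositions of realized isometries are realized, and parities add.

\begin{lemma}
\label{lemma-realized}
\begin{enumerate}
\item A parallel transport operator between K3 surfaces is realized with parity $0$.
\item If $g\in\Gamma_v$ is realized with parity $\epsilon$, then $\epsilon=\cov(g)$.
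\end{enumerate}
\end{lemma}

\Proof
1) For a family of K3 surfaces $S_t$, not necessarily projective, the Douady spaces $S_t^{[n]}$ form a smooth proper family of irreducible holomorphic symplectic manifolds \cite{Be}. Define $u_{S_t}$ as before, from the ideal sheaf $\E_t$ of the universal subspace. We must check that $u_{S_t}$ is locally constant in $t$. The question is local, so we may work with a Kuranishi family, whose base is smooth. The $\E_t$ are the restrictions of the relative universal ideal sheaf, which is flat over the base. Hence $\ch(\E_t)$ is locally constant, and so is $u_{S_t}$.

2) The map $\theta_v:v^\perp\to H^2(M,\ZZ)$ is an isometry for the Beauville form \cite{Be}, and $\theta_v(x)=-((u_S)_1,x)$ for $x\in v^\perp$. Contracting the component of (\ref{eq-realized}) in $H^2(M)\otimes H^*(S)$ with $g(x)$ gives
\[
f(\theta_v(x))\;=\;(-1)^\epsilon\,\theta_v(g(x)).
\]
Monodromy operators preserve the orientation of positive definite three-spaces in $H^2$. Indeed, the real and imaginary parts of a symplectic form, followed by a K\"ahler class, define an orientation that is continuous in families. The isometry $-1$ reverses this orientation. Since $(v,v)>0$, the restriction of $g$ to $v^\perp$ reverses it exactly when $\cov(g)=1$. Thus $\epsilon=\cov(g)$.
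\EndProof

\noindent\textbf{Proof of Theorem \ref{thm-main}:}
We claim that every element of $\Gamma_v$ is realized. Conjugation by a parallel transport operator of K3 surfaces carries this claim from one surface to any other, by part 1 of Lemma \ref{lemma-realized}. So we may take $S$ as in Section \ref{sec-isomorphism}.

The realized elements form a subgroup of $\Gamma_v$, which contains $O^+(\Lambda)$ by the same part of the lemma. Theorem \ref{thm-isomorphism} says that $\psi$ is realized with parity $1$. Choose a parallel transport operator $h$ from $S'$ to $S$, and put $\rho=h\circ\psi\in\Gamma_v$. Then $\rho$ is realized with parity $1$, so $\cov(\rho)=1$ by part 2 of the lemma. By (\ref{eq-e}),
\[
\rho^{-1}(\omega)\;=\;(2,-H,2n-1),
\]
and $H$ is primitive. Proposition \ref{prop-generators} proves the claim.

Now let $S$ be arbitrary and $g\in\Gamma_v$. By the claim and Lemma \ref{lemma-realized}, equation (\ref{eq-realized}) holds for a monodromy operator $f$ and $\epsilon=\cov(g)$. The map $f\circ D^{\cov(g)}$ is a graded ring automorphism of $H^*(M,\ZZ)_{\rm free}$. It preserves $\int_M$, since $M$ has even complex dimension. Lemma \ref{lemma-formula} gives
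\[
\gamma_g\;=\;f\circ D^{\cov(g)}
\]
for all choices of universal sheaves. This proves part 2, the first sentence of part 1, and the monodromy statement in part 3. Lemma \ref{lemma-formula}, applied to $\gamma_g\circ\gamma_{g'}$ and $gg'$, shows that $\gamma_{gg'}=\gamma_g\circ\gamma_{g'}$.

Finally, let $g$ be a Hodge isometry. It preserves $H^{2,0}(S)$, $H^{0,2}(S)$, and their orthogonal complement $\bigoplus_pH^{p,p}(S)$. So $(1\otimes g)w(\E_1)$ is a sum of classes of types $(p,p)$, as are $w(\E_1)$ and $w(\E_2)$. The operations $K$ and $c_{2n}$ preserve this property. Hence $\gamma_g(\E_1,\E_2)$ has type $(2n,2n)$, and $\gamma_g$ is an isomorphism of Hodge structures.
\EndProof

\begin{thebibliography}{MMY}

\bibitem[Be]{Be} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem[Bo]{Bo} C. Borcea, \emph{Diffeomorphisms of a K3 surface}, Math. Ann. 275 (1986), 1--4.

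\bibitem[Br]{Br} T. Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. 31 (1999), 25--34.

\bibitem[G\"o]{Go} L. G\"ottsche, \emph{The Betti numbers of the Hilbert scheme of points on a smooth projective surface}, Math. Ann. 286 (1990), 193--207.

\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek, G. K. Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009), 463--478.

\bibitem[H1]{H-FM} D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[H2]{H-K3} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[M1]{M-diag} E. Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. 544 (2002), 61--82.

\bibitem[M2]{M-II} E. Markman, \emph{On the monodromy of moduli spaces of sheaves on K3 surfaces II}, arXiv:math/0305043.

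\bibitem[M3]{M-mon} E. Markman, \emph{On the monodromy of moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. 17 (2008), 29--99.

\bibitem[M4]{M-survey} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and Differential Geometry, Springer, 2011; arXiv:1101.4606.

\bibitem[M5]{M-Kum} E. Markman, \emph{The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians}, J. Eur. Math. Soc. 25 (2023), 231--321.

\bibitem[MMY]{MMY} C. Meachan, G. Mongardi, K. Yoshioka, \emph{Derived equivalent Hilbert schemes of points on K3 surfaces which are not birational}, arXiv:1802.00281.

\bibitem[Mu]{Mu} S. Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in Vector Bundles on Algebraic Varieties, Oxford University Press, 1987, 341--413.

\bibitem[On]{On} C. Onorati, \emph{On the monodromy group of desingularised moduli spaces of sheaves on K3 surfaces}, arXiv:2002.04129.

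\bibitem[OPR]{OPR} C. Onorati, A. Perego, A. Rapagnetta, \emph{Locally trivial monodromy of moduli spaces of sheaves on K3 surfaces}, arXiv:2309.10397.

\bibitem[Wa]{Wa} C. T. C. Wall, \emph{On the orthogonal groups of unimodular quadratic forms}, Math. Ann. 147 (1962), 328--338.

\bibitem[Y1]{Y1} K. Yoshioka, \emph{Some examples of isomorphisms induced by Fourier--Mukai functors}, arXiv:math/9902105.

\bibitem[Y2]{Y2} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001), 817--884.

\end{thebibliography}
\end{document}
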